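\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MS}{\M(\Sigma,\sigma)}
\newcommand{\MB}{\M(\bar\Sigma,\bar\sigma)}
\newcommand{\dinf}{\delta_{\bar\infty}}

\begin{document}

\title{Shortest return paths and the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iommi and Velozo compactified the space of invariant probability measures
of an arbitrary transitive countable Markov shift and identified the result
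with the Poulsen simplex. We give a short and elementary proof of their
theorem. The measure at infinity, which they reach through thermodynamic
formalism, is handled by the observation that a shortest path visits no
vertex twice. The same method yields their dichotomy for the ergodic
measures that the compactification adds.
\end{abstract}

\maketitle

\section{Introduction}

For many dynamical systems, periodic orbits suffice to approximate every
invariant measure. Results of this kind go back to Parthasarathy \cite{par}
for full shifts and to Sigmund \cite{si} for Axiom A diffeomorphisms. On a
compact phase space they imply that the invariant probability measures form
a simplex with dense extreme points. Poulsen \cite{pou} exhibited a
non-trivial simplex of this type in 1961, and in 1978 Lindenstrauss, Olsen
and Sternfeld \cite{los} showed that there is only one metrizable example.

This article concerns countable Markov shifts, for which neither the phase
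space $\Sigma$ nor the space $\MS$ of invariant probability measures is
compact.

\subsection{The compactified space of invariant measures}

Adjoining a symbol $\infty$ to the alphabet and taking the closure of
$\Sigma$ produces a compact system $(\bar\Sigma,\bar\sigma)$ (see Section
\ref{sec:comp}). Constructions of this kind were used by Zargaryan \cite{z}
and by Gurevich and Savchenko \cite{gs}, and have recently been applied to
equidistribution problems \cite{irv}. Iommi and Velozo determined the space
$\MB$ of its invariant probability measures in
\cite[Theorem 1.1]{iv2}. Our purpose is to give a simpler proof of that
result.

\begin{theorem}[Iommi--Velozo]\label{thm:main}
For every transitive countable Markov shift $(\Sigma,\sigma)$, the periodic
measures of $(\Sigma,\sigma)$ are dense in $\MB$. Consequently, $\MS$ is
dense in $\MB$, and $\MB$ is affinely homeomorphic to the Poulsen simplex.
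\end{theorem}

The same authors had earlier treated shifts with a finiteness condition
called the $\F$-property \cite{iv1} (see Section \ref{sec:pre}). By
\cite[Theorem 1.2]{iv2}, this condition decides which ergodic measures the
compactification adds. We recover this as well. Write
$\bar\infty=(\infty,\infty,\ldots)$.

\begin{theorem}[Iommi--Velozo]\label{thm:new}
For a transitive countable Markov shift $(\Sigma,\sigma)$, let
$\mathcal{E}$ be the set of ergodic measures in $\MB\setminus\MS$.
\begin{enumerate}
\item The $\F$-property holds if and only if $\mathcal{E}=\{\dinf\}$.
\item The $\F$-property fails if and only if $\mathcal{E}$ is dense in $\MB$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier arguments}

The proof of Theorem \ref{thm:main} in \cite{iv2} has two substantial parts.
One is the approximation of $\dinf$. It uses a comparison between the
cylinder topology and the weak$^*$ topology of $\MB$
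\cite[Theorem 3.5]{iv2}, together with a criterion for total escape of mass
\cite[Theorem 2.11]{iv2}. That criterion is assembled from theorems of Cyr
\cite{c}, Cyr and Sarig \cite{cs} and Velozo \cite{v} on transient and
strongly positive recurrent potentials. We replace all of this by Lemma
\ref{lem:inf}: a long word in large symbols is closed up by a
\emph{shortest} return path. We have no bound on the length of this path
and need none, because it uses each small symbol at most once.

The other part glues generic orbits of several ergodic measures at once,
with return times synchronized by a quantitative recurrence lemma
\cite[Lemma 4.1 and Proposition 4.2]{iv2}. Here we close one orbit at a
time and glue only two periodic orbits, so no synchronization is needed.

The division into a closing step and a gluing step is not new. It comes
from Sigmund \cite{si}, was used on non-compact spaces by Coud\`ene and
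Schapira \cite{cos}, and was formalized by Gelfert and Kwietniak \cite{gk},
whose results give the density of periodic measures in $\MS$ itself. The
concatenation in Lemma \ref{lem:convex} is standard (see \cite{hjxz} for a
recent instance). Replacing $\infty$ by large finite symbols, as in Lemma
\ref{lem:erg}, is the idea of \cite[Proposition 4.3]{iv2}. The closest
predecessor of Lemma \ref{lem:inf} that we know is the direct construction,
under the $\F$-property, of measures that lose all their mass in
\cite[Section 4]{iv1}. None of these results is used below. Apart from
textbook facts, we quote only the uniqueness of the Poulsen simplex.

\section{Preliminaries}\label{sec:pre}

This section fixes notation and lists the classical results that we need.

\subsection{Countable Markov shifts}

Given a matrix $M\in\{0,1\}^{\N\times\N}$, call a word or sequence of
symbols in $\N$ \emph{admissible} if $M(a,b)=1$ whenever $b$ immediately
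follows $a$. The associated countable Markov shift is the set
$\Sigma\subseteq\N^\N$ of admissible sequences with the left shift
$\sigma$. We always assume that it is \emph{transitive}: for any non-empty
admissible words $u,v$ there is a word $p$, possibly empty, such that $upv$
is admissible.

We write $|w|$ for the length of a word $w$ and $w^n$ for its $n$-fold
concatenation. A \emph{loop} is a non-empty word $w$ such that $ww$ is
admissible. The shift has the \emph{$\F$-property} if only finitely many
loops have any given length and first symbol.

\subsection{Invariant measures and the Poulsen simplex}\label{sec:facts}

Let $T$ be a continuous map of a compact metric space. With the weak$^*$
topology, its invariant probability measures form a compact metrizable
Choquet simplex whose extreme points are the ergodic measures (see
\cite[Section 6.2]{w}). By the Krein--Milman theorem, this simplex is the
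closed convex hull of the ergodic measures. If $\mu$ is ergodic, then by
Birkhoff's theorem $\mu$-almost every $x$ is \emph{generic}, that is,
$\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}\to\mu$.

By \cite[Theorem 2.3]{los}, any two compact metrizable Choquet simplices
that have more than one point and dense sets of extreme points are affinely
homeomorphic. Such a simplex is called the \emph{Poulsen simplex}.

\section{The compactification $\bar\Sigma$}\label{sec:comp}

Here we recall the definition of $\bar\Sigma$ and record three elementary
limits of periodic measures.

\subsection{The symbol at infinity}

Let $\bar\N=\N\cup\{\infty\}$ be the one-point compactification of $\N$.
Let $X=\bar\N^\N$, with the product topology and the left shift
$\bar\sigma$, and let $\bar\Sigma$ be the closure of $\Sigma$ in $X$.
Equivalently, $\bar\Sigma$ is the completion of $\Sigma$ in the metric
$\sum_n2^{-n}|1/x_n-1/y_n|$. We regard $\MB$ as a compact set of measures
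on $X$, and $\MS$ as the set of its elements that give full mass to
$\Sigma$.

Each $a\in\N$ is isolated in $\bar\N$, so $[a]=\{x\in X:x_1=a\}$ is open
and closed. For an invariant probability measure $\mu$ on $X$,
\begin{equation}\label{eq:inf}
\mu([a])=0\ \text{ for all }a\in\N\quad\Longrightarrow\quad\mu=\dinf,
\end{equation}
since by invariance every coordinate then equals $\infty$ almost surely.

\subsection{Periodic measures}

For any non-empty word $w$ over $\bar\N$, put $\overline{w}=www\ldots\in X$
and
\[
\mu_w=\frac1{|w|}\sum_{i=0}^{|w|-1}\delta_{\bar\sigma^i\overline{w}}.
\]
This measure is ergodic, and $\mu_{w^n}=\mu_w$. The \emph{periodic measures}
of $(\Sigma,\sigma)$ are the measures $\mu_w$ for which $w$ is a loop.

\begin{lemma}\label{lem:lim}
The following hold in the weak$^*$ topology.
\begin{enumerate}
\item\label{cont} For each $n$, the map $w\mapsto\mu_w$ is continuous on
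$\bar\N^n$.
\item\label{gen} If $x\in X$ is generic for $\mu$, then
$\mu_{x_1\ldots x_n}\to\mu$.
\item\label{mid} If $u,v,p,q$ are words and $|u|=|v|>0$, then
$\mu_{u^npv^nq}\to\frac12(\mu_u+\mu_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\ref{cont}) holds because $w\mapsto\overline{w}$ is continuous. For
the other parts it suffices, by uniform continuity, to test against
functions $f\in C(X)$ that depend only on the first $r$ coordinates, for
some $r$. If $x$ begins with $w$, then
$f(\bar\sigma^ix)=f(\bar\sigma^i\overline{w})$ for $0\le i\le|w|-r$, so
\[
\bigg|\sum_{i=0}^{|w|-1}f(\bar\sigma^ix)-|w|\int f\,d\mu_w\bigg|
\le2r\|f\|_\infty.
\]
Taking $w=x_1\ldots x_n$ gives (\ref{gen}). Applied to the blocks $u^n$ and
$v^n$, the same bound shows that the sum of $f$ over the first
$2n|u|+|p|+|q|$ iterates of $\overline{u^npv^nq}$ is
$n|u|\big(\int f\,d\mu_u+\int f\,d\mu_v\big)+O(1)$. This gives (\ref{mid}).
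\end{proof}

\section{Affine geometry of $\MB$}

We now prove Theorems \ref{thm:main} and \ref{thm:new}. Throughout, $\cP$
denotes the closure in $\MB$ of the set $\{\mu_w:w\text{ is a loop}\}$.

\subsection{Density of periodic measures}

We show that $\cP$ is convex and contains every ergodic measure.

\begin{lemma}\label{lem:convex}
The set $\cP$ is convex.
\end{lemma}

\begin{proof}
Let $u,v$ be loops. Replacing them by $u^{|v|}$ and $v^{|u|}$, we may assume
that $|u|=|v|$. Choose $p,q$ with $upv$ and $vqu$ admissible. Each
$u^npv^nq$ is a loop, so $\frac12(\mu_u+\mu_v)\in\cP$ by Lemma
\ref{lem:lim}(\ref{mid}). Passing to limits, $\cP$ contains the midpoint of
any two of its points. Being closed, it is convex.
\end{proof}

\begin{lemma}\label{lem:erg}
Every ergodic measure $\mu\in\MB$ other than $\dinf$ belongs to $\cP$.
\end{lemma}

\begin{proof}
By \eqref{eq:inf} there is $a\in\N$ with $\mu([a])>0$. Take a generic point
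$x\in\bar\Sigma\cap[a]$. It visits $[a]$ with frequency $\mu([a])$, so
$x_{n+1}=a$ for infinitely many $n$. Fix such an $n$. Every $y\in\Sigma$
close enough to $x$ has $y_1=y_{n+1}=a$, which makes $y_1\ldots y_n$ a
loop. Thus $x_1\ldots x_n$ is a limit in $\bar\N^n$ of loops starting with
$a$, and $\mu_{x_1\ldots x_n}\in\cP$ by Lemma \ref{lem:lim}(\ref{cont}).
Letting $n\to\infty$ through these values, Lemma \ref{lem:lim}(\ref{gen})
gives $\mu\in\cP$.
\end{proof}

\begin{lemma}\label{lem:inf}
If $\bar\infty\in\bar\Sigma$, then $\dinf\in\cP$.
\end{lemma}

\begin{proof}
Since $\bar\infty$ is a limit of points of $\Sigma$, for each $n$ there is
an admissible word $u_n$ of length $n$ whose symbols all exceed $n$. Let
$p_n$ be a shortest word such that $u_np_n$ is a loop. No symbol occurs
twice in $p_n$, since a subword $b\ldots b$ could be replaced by $b$. Hence
each $a\le n$ occurs at most once in $u_np_n$, and
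\begin{equation}\label{eq:escape}
\mu_{u_np_n}([a])\le\frac1n\qquad\text{for all }a\le n.
\end{equation}
By compactness, these measures have an accumulation point in $\cP$. It
vanishes on each of the open and closed sets $[a]$, $a\in\N$, so it equals
$\dinf$ by \eqref{eq:inf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three lemmas, $\cP$ is a closed convex set containing every ergodic
measure in $\MB$. The Krein--Milman theorem gives $\cP=\MB$. Periodic
measures of $(\Sigma,\sigma)$ belong to $\MS$ and are ergodic, so both $\MS$
and the set of extreme points are dense in $\MB$. There are infinitely many
periodic measures, because every symbol lies on a loop. Therefore $\MB$ is
the Poulsen simplex (see Section \ref{sec:facts}).
\end{proof}

\begin{remark}
The words $u_n$ exist for all $n$ exactly when every finite set of symbols
is avoided by arbitrarily long admissible words. In the terminology of
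\cite{c}, this says that there is no finite uniform Rome. So
\eqref{eq:escape} proves directly that every such shift has periodic
measures converging on cylinders to the zero measure. This is the
implication of \cite[Theorem 2.11]{iv2} on which the original proof rests.
\end{remark}

\subsection{The ergodic measures added by the compactification}

The next two lemmas adapt \cite[Lemmas 4.5 and 4.6]{iv2} to the present
approach. The fact that the $\F$-property forces escape of mass is due to
\cite{iv1}; we include an argument for completeness.

\begin{lemma}\label{lem:F}
If the $\F$-property holds, then $\mathcal{E}=\{\dinf\}$.
\end{lemma}

\begin{proof}
Suppose that $\bar\infty\notin\bar\Sigma$. Then for some $n$, every
admissible word of length $n$ contains a symbol in $\{1,\ldots,n\}$. Any
symbol $b$ is the middle of an admissible word of length $2n+1$. Hence it
lies on an admissible word of length at most $2n+1$ with both ends in
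$\{1,\ldots,n\}$. Joining these ends to the symbol $1$, we place $b$ on a
loop that starts with $1$ and has length bounded independently of $b$.
There are only finitely many such loops, which is impossible because the
alphabet is infinite. Thus $\bar\infty\in\bar\Sigma$ and
$\dinf\in\mathcal{E}$.

Now let $\mu\in\MB$ be ergodic and different from $\dinf$, and choose
$a\in\N$ with $\mu([a])>0$. By the proof of Lemma \ref{lem:erg}, every
generic $x\in\bar\Sigma\cap[a]$ has arbitrarily long prefixes
$x_1\ldots x_n$ that are limits of loops of length $n$ starting with $a$.
For each $n$ these loops form a finite set, so the prefixes are themselves
loops and $x\in\Sigma$. Hence $\mu(\Sigma)>0$. Since
$\Sigma\subseteq\bar\sigma^{-1}\Sigma$, ergodicity gives $\mu(\Sigma)=1$.
\end{proof}

\begin{lemma}\label{lem:notF}
If the $\F$-property fails, then $\mathcal{E}$ is dense in $\MB$.
\end{lemma}

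\begin{proof}
Take distinct loops $w_1,w_2,\ldots$ with a common length $m$ and a common
first symbol $a$. Passing to a subsequence, assume that $w_k\to w$ in
$\bar\N^m$. The word $w$ contains $\infty$, because the points of $\N^m$
are isolated.

Given a loop $u$, choose $p,q$ with $upa$ and $aqu$ admissible. Each
$u^{2n}pw_kaq$ is a loop, so $\nu_n=\mu_{u^{2n}pwaq}$ belongs to $\cP$ by
Lemma \ref{lem:lim}(\ref{cont}). It is carried by a periodic orbit disjoint
from $\Sigma$, so $\nu_n\in\mathcal{E}$. By Lemma \ref{lem:lim}(\ref{mid})
with $v=u$, we have $\nu_n\to\mu_u$. The measures $\mu_u$ are dense by
Theorem \ref{thm:main}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Lemmas \ref{lem:F} and \ref{lem:notF} give the two forward implications.
Their conclusions exclude each other, since a single point is not dense in
the Poulsen simplex. This gives the converses.
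\end{proof}

\end{document}
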